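# Pinning threshold of quantum bright solitons in a one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the density of $N$ attractive bosons in a weakly trapped Bose-Hubbard chain is that of a mean-field soliton. At fixed $g=|U|(N-1)/J$ we prove that the hopping energy of the $N$-body bound state is $J_N=e^{-NS(g)+o(N)}$, where $S(g)>0$ is given by a one-particle variational problem. As $N\to\infty$ and the trap constant $\kappa$ tends to zero, the exact density converges to the self-localized mean-field profile if and only if $J_N/(N\kappa)\to0$. These results hold at all couplings, apart from at most countably many. The critical trap is therefore exponentially weak in $N$, whereas without the lattice it scales as $N^{-2}$. Below the threshold the density is Gaussian, and we obtain its width and its breathing after a quench of the trap. The Gaussian laws also hold in the weak-trap limit for every finite $N$ and every attraction.

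## I. INTRODUCTION

Ultracold atoms with attractive interactions allow one to follow how a classical nonlinear wave emerges from linear many-body quantum mechanics. In an optical lattice the relevant waves are discrete bright solitons, which have now been observed with attractive atoms [1]. Their mean-field (MF) description is the discrete nonlinear Schrödinger equation (DNLSE).

Barbiero and Salasnich [2] tested the DNLSE against density-matrix-renormalization-group calculations for twenty bosons in a lattice with a harmonic trap. They found that the exact density keeps spreading as the trap is weakened, while the MF density does not, and they attributed this to fluctuations of the center of mass. In the continuum this mechanism is exact, because the center of mass separates [3,4]. On a lattice there is no such separation, and the soliton must tunnel through a Peierls-Nabarro barrier [5,6]. The $N$-body bound state is known to exist [7]. Its band has been computed for $N=2$ and in the limits of weak and strong coupling at fixed $N$ [8], and numerically for few particles [9,10]. The tunneling of strongly localized breathers has been estimated semiclassically [11]. To our knowledge, neither the large-$N$ mass at finite coupling nor the range of validity of the DNLSE profile has been established.

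In this paper we solve both problems analytically. We first show that DNLSE ground states are centered on a site at every coupling. We then obtain the exact exponential growth rate of the soliton mass, Eq. (27), with explicit bounds, Eq. (28). This leads to a necessary and sufficient condition for the MF profile, Eq. (32). Finally, we derive the density and the breathing mode of the depinned soliton, Eqs. (31) and (33).

## II. THE MODEL

We consider $N\ge2$ bosons on an infinite chain with on-site interaction $U<0$. We set the hopping energy $J$, the lattice spacing and $\hbar$ equal to one. Up to a constant, the Bose-Hubbard Hamiltonian on $\ell^2(\mathbb Z^N)$ is

$$H_\kappa=H+\kappa\sum_k(x_k-a)^2,\qquad H=-\sum_k\Delta_k-|U|\sum_{k<l}\delta_{x_k,x_l},\tag{1}$$

where $\Delta$ is the lattice Laplacian and $0\le a\le1/2$. In Ref. [2], $\kappa=4V_T/J$ and $a=1/2$. For $\kappa>0$ the ground state is unique and positive, hence symmetric.

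We write $\hat\rho_i=n_i/N$ for the density of a configuration, $\bar\rho_i=\langle n_i\rangle/N$ for its average, and $\sigma^2=\sum_i(i-a)^2\bar\rho_i$. The translation by one site is $\tau$.

With $g=|U|(N-1)$, the energy per atom of an untrapped product state and its infimum are

$$\mathcal E(\phi)=\sum_i|\phi_{i+1}-\phi_i|^2-\frac g2\sum_i|\phi_i|^4,\qquad\varepsilon(g)=\inf_{\|\phi\|=1}\mathcal E(\phi).\tag{2}$$

A wide trial function gives $\varepsilon<0$. We call $g$ *regular* if $\varepsilon$ is differentiable at $g$. Since $\varepsilon$ is concave, at most countably many couplings are not regular.

The limit $N\to\infty$ is always taken at fixed $g$. The positive constants $c,C$ do not depend on $N$ or $\kappa$.

### A. Soliton band

Let $E_N$ be the bottom of the spectrum of $H$, so that $-gN/2\le E_N\le N\varepsilon$. We use the moment formula of the parabolic Anderson model [12],

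$$(e^{-tH}\delta_m^{\otimes N})(x)=\mathbb E\prod_kZ^m_t(x_k).\tag{3}$$

Here $Z^m\ge0$ solves the Itô equation $dZ=\Delta Z\,dt+|U|^{1/2}Z\,dW$ with $Z_0=\delta_m$ and an independent Brownian motion on each site.

Since $-E_N=\lim t^{-1}\ln\mathbb E\,Z_t^0(0)^N$, Hölder's inequality shows that $E_N$ is concave in $N$ at fixed $U$. As $E_1=0$, we have $E_k\ge(k-1)E_N/(N-1)$, and therefore

$$E_k+E_{N-k}\ge E_N+|\varepsilon|,\qquad1\le k<N.\tag{4}$$

At fixed total quasi-momentum $K$, the essential spectrum is the union of the spectra of the two-cluster Hamiltonians [7]. Thus $E_N$ is an isolated simple eigenvalue at $K=0$. Its eigenfunction $\Psi_0$ is positive, symmetric and periodic, meaning invariant under $\tau$. Being isolated, it decays exponentially in the relative coordinates. The band $E_N(K)=E_N+J_NK^2+O(K^4)$ defines the hopping energy $J_N$ of the soliton, whose mass is $1/(2J_N)$.

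Let $x^{kl}$ have $\lfloor N/2\rfloor$ atoms at $x_k$ and the others at $x_l$. Summing Eq. (3) over $m$, applying Hölder's inequality with $N^2$ factors and letting $t\to\infty$, we also get

$$\Psi_0(x)\le\prod_{k,l}\Psi_0(x^{kl})^{1/N^2}.\tag{5}$$

### B. Position of the soliton

We need a coordinate that ignores a few distant atoms. With $q(u)$ the quantile function of $\hat\rho$, we define

$$Y=2\int_{1/4}^{3/4}q(u)\,du,\qquad M=\lfloor Y+1/2\rfloor,\qquad\zeta=x_1-M.$$

One hop changes $Y$ by at most $2/N$ and $M$ by at most one. We normalize $\nu=\Psi_0^2$ to unit mass on the cell $M=0$.

Writing a state as $f\Psi_0$, its squared norm is $\|f\|^2=\sum\nu|f|^2$, and its energy above $E_N$ is

$$\mathcal D(f)=\sum_{\{x,x'\}}w\,|\nabla f|^2,\qquad w=\Psi_0(x)\Psi_0(x'),\quad\nabla f=f(x')-f(x).\tag{6}$$

The sum runs over pairs differing by one hop. Periodic summands are always summed over one cell. For real functions one has

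$$\mathcal D(Fr)=\mathcal D(F^2r,r)+\sum w\,r(x)r(x')(\nabla F)^2.\tag{7}$$

The form $\mathcal D$ generates a reversible Markov process with jump rates $\Psi_0(x')/\Psi_0(x)$. By the eigenvalue equation its total rate is at most $(2+g/2)N$. Let $k_t(n,n')$ be the kernel of $e^{-t(H-E_N)}$, summed over the labelings of the final occupation numbers $n'$. The transition probabilities are then $P_t(n,n')=k_t(n,n')\Psi_0(n')/\Psi_0(n)$. We write $\nu(n)$ for the total weight of the labelings of $n$.

Second-order perturbation theory in $K$, with $f=e^{iKM}(1+iK\chi+\dots)$, gives the usual variational formula [13]

$$J_N=\min_{\chi\ \rm periodic}\mathcal D(M+\chi).\tag{8}$$

The minimizer $\Xi=M+\chi$ is harmonic. It is thus a martingale, whose increment over a time $t$ has stationary variance $2tJ_N$. Using the center of mass as a trial function, one finds $0<J_N<1/N$.

## III. ANALYTICAL RESULTS

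### A. Ground state of the DNLSE

We first recall why minimizing sequences of Eq. (2) are compact up to translations [14]. They satisfy $\max_i|\phi_i|^2\ge c$, so after translation they have a weak limit of squared norm $p>0$. Splitting off this limit and using concavity gives

$$\varepsilon(g)\ge p\,\varepsilon(pg)+(1-p)\,\varepsilon((1-p)g)\ge[p^2+(1-p)^2]\,\varepsilon(g),$$

which forces $p=1$. A nonnegative minimizer solves the DNLSE $-\Delta\phi-g\phi^3=\mu\phi$ with $\mu=\varepsilon-\frac g2\sum\phi^4<0$. It is therefore positive and decays exponentially.

To locate its center we adapt the Fourier rearrangement of Ref. [15]. Define the real, even sequence $\psi$ by $\tilde\psi=|\tilde\phi|$, where the tilde denotes the Fourier transform. The norm and the kinetic energy are unchanged. Moreover $\sum\phi^4=\|\tilde\phi*\tilde\phi\|^2$ and $|\tilde\phi*\tilde\phi|\le\tilde\psi*\tilde\psi$. Hence $\psi$ is also a minimizer, and the last inequality is an equality everywhere.

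The analytic function $\tilde\phi$ has finitely many zeros. The equation $(2-2\cos k-\mu)\tilde\psi=g\,\tilde\psi*\tilde\psi*\tilde\psi$ then shows that it has none. The phase $v=\tilde\phi/|\tilde\phi|$ is continuous, with $v(0)=1$, and the equality above requires $v(k)v(k'-k)=v(k')$. So $v=e^{-imk}$ with integer $m$. Every minimizer is thus a translate of one that is even about the site $0$ and has $\tilde\phi>0$. We denote by $\mathcal M$ the set of densities $\phi^2$ of these centered minimizers. It is compact in $\ell^1$.

At regular $g$, all minimizers have $\sum\phi^4=-2\varepsilon'(g)$, and hence the same $\mu$. Suppose that $\phi\ne\psi$ are two centered ones. Their difference $d$ obeys $Ld=0$, where

$$L=\tfrac12(L_\phi+L_\psi)+\tfrac g2d^2,\qquad L_\phi=-\Delta-\mu-3g\phi^2.$$

By minimality, $L_\phi$ and $L_\psi$ are nonnegative on odd sequences, and so on sequences supported in $i\ge1$. Since the norms are equal, $d$ takes both signs, and we may assume $d_0\le0$. Let $v\ne0$ be the positive part of $d$ restricted to $i\ge1$. Then $Ld=0$ gives $\langle v,Lv\rangle\le0$, whereas the formula for $L$ gives $\langle v,Lv\rangle\ge\frac g2\sum v^4>0$. We conclude that at regular $g$ the centered soliton $\phi$ is unique.

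### B. Many-body estimates

Here $N$ is large. Let $B_m^\delta$ be the set of configurations with $\hat\rho$ within $\ell^1$ distance $\delta$ of $\tau^m\mathcal M$. Let $B^\delta$ be the union of these wells, and $1_\delta$ the indicator of its complement. We take $\delta$ so small that $|Y-m|\le1/8$ on $B_m^{2\delta}$. Constants may depend on $\delta$.

*Energy outside the wells.* We use a conditioning argument in the spirit of Ref. [16]. Averaging $|\Psi|^2$ over permutations does not raise the energy, so let $\Psi\ge0$ be symmetric. Put $j=\lfloor N/2\rfloor$. Let $\rho'$ and $\rho''$ be the empirical densities of the first $j$ atoms and of the others, and let $\varrho$ be the conditional law of $x_N$ given the first $j$ atoms.

With $p=\mathbb P(x_1=x_N)$, symmetry gives $\mathbb E\langle\rho',\rho''\rangle=\mathbb E\langle\rho',\varrho\rangle=p$. The mean squared $\ell^2$ norms of $\rho'$, $\rho''$ and $\varrho$ are at most $p+1/j$. Expanding squares, we obtain

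$$p\le\mathbb E\|\varrho\|_2^2+1/j,\qquad\mathbb E\|\hat\rho-\varrho\|_2^2\le8/j.$$

By the triangle inequality, the kinetic energy per atom is at least the mean kinetic energy of $\sqrt\varrho$. Hence $\langle H\rangle/N\ge\mathbb E\,\mathcal E(\sqrt\varrho)-g/(2j)$.

By compactness there is $\eta>0$ such that a density within $\ell^2$ distance $2\eta$ of $\mathcal M$ is within $\ell^1$ distance $\delta$ of it. Also $\mathcal E(\sqrt\varrho)\ge\varepsilon+c$ unless $\varrho$ is within $\eta$ of a translate of $\mathcal M$. Chebyshev's inequality now gives

$$H-N\varepsilon\ge cN\,1_\delta-C.\tag{9}$$

In particular $E_N=N\varepsilon+O(1)$. A slowly varying cutoff extends such operator bounds to periodic functions.

*Exponential concentration.* We apply Agmon's method [17]. Let $v\ge0$ be bounded and periodic, vanish on $B^\delta$, and change by at most $2/N$ per hop. For small $\theta$, the function $F=e^{\theta Nv}-1$ obeys $|\nabla F|\le C\theta(F+1)$. Equation (9) gives

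$$cN\|Fr\|^2\le\mathcal D(Fr)\le2\|F\|_\infty^2\mathcal D(r)+C\theta^2N\|(F+1)r\|^2.$$

Fixing $\theta$ small enough, we have

$$\|Fr\|^2\le\|r\|^2+CN^{-1}\|F\|_\infty^2\,\mathcal D(r).\tag{10}$$

Choose $v=\min\{(\mathrm{dist}-\delta)_+,\delta\}$, where dist is the $\ell^1$ distance from the translates of $\mathcal M$. After renaming $2\delta$ as $\delta$, we get

$$\|1_\delta r\|^2\le e^{-cN}\|r\|^2+C\,\mathcal D(r)/N.\tag{11}$$

The coordinate $M$ changes only outside the wells. Taking $r=1$, we find for every $g>0$

$$J_N\le\mathcal D(M)\le e^{-cN}.\tag{12}$$

Next take $r=1$ and $v=(D-D_0)_+$, where $D=\int_{1/2}^{3/4}q-\int_{1/4}^{1/2}q$ and $D_0$ bounds $D$ on the wells. Truncation extends Eq. (10) to this $v$. Since $D(x^{kl})\ge|x_k-x_l|/5$ and $|x_k-Y|\le\frac2N\sum_l|x_k-x_l|$, Eq. (5) yields $\Psi_0\le\exp(CN-c\sum_k|x_k-M|)$. Thus, in one cell,

$$\nu\Big(\sum_k|x_k-M|>\Lambda N\Big)\le e^{(C-c\Lambda)N}.\tag{13}$$

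*Tails of the cloud.* From now on $g$ is regular whenever $N\to\infty$. Equation (4) with $k=1$ gives $H-E_N\ge|\varepsilon|-g\hat\rho_{x_1}$. For small $\delta$ and large $R$, we have $g\hat\rho_{x_1}\le|\varepsilon|/4$ on the part of $B^\delta$ where $|x_1-Y|>R$. We take a convex combination with Eq. (9), giving the latter a small fixed weight. This shows that $\mathcal D(r)\ge\frac12|\varepsilon|\,\|r\|^2$ for every $r$, symmetric or not, supported in $|x_1-Y|>R$.

Call a normalized symmetric periodic $r$ *low-lying* in two cases: if $r=1$, or if $r$ is a lowest eigenfunction of $\mathcal D$ constrained to vanish on one configuration and its translates, with eigenvalue at most $|\varepsilon|/4$.

For such $r$ we apply Eq. (7) to truncations of $F=(|x_1-Y|-R)_+$. At each $x$, the sum of $(\nabla F)^2$ over all hops is at most $C$, and it vanishes unless $|x_1-Y|>R-2$. Hence, in the probability measure $r^2\nu$,

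$$\mathbb E\,(|x_1-Y|-R)_+^2\le C\,\mathbb P(|x_1-Y|>R-2).\tag{14}$$

By Eq. (9), $\tau^{-M}\hat\rho\to\phi^2$ in $\ell^1$, in probability. By Eq. (14), $\zeta^2$ is uniformly integrable. The convergence therefore holds also in the quadratic Wasserstein distance $d_2$, uniformly over low-lying states.

We can thus choose $s_N\to0$ so slowly that

$$G=\{n:\ d_2^2(\hat\rho,\phi^2)\le s_N/4\}$$

has probability tending to one in all these states, and also for $N$ independent samples of $\phi^2$. Let $z$ be the configuration of $G$ with the largest $\nu(z)$. A configuration with $\sum|x_k|\le CN$ is specified by two integer partitions, so $|G|\le e^{C\sqrt N}$ and $\nu(z)\ge e^{-o(N)}$.

*Relaxation inside a well.* For $s\le1$, the free one-particle kernel at distance $d$ is at least $e^{-2s}s^d/d!\ge e^{-2s}(s/e)^{d^2}$. Attraction only increases the kernel. Two configurations with $d_2^2\le s$ therefore satisfy

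$$k_s(n,n')\ge e^{-N\omega(s)},\qquad\omega(s)=s\,(3+g/2-\ln s).\tag{15}$$

Take $s=s_N$ and $n\in G$. Reversibility gives $P_s(n,z)\ge P_s(z,n)$, and the product of these probabilities is $k_s(n,z)k_s(z,n)$. So $P_s(n,z)\ge e^{-N\omega(s)}$.

Let $\gamma$ be the infimum of $\mathcal D(r)/\|r\|^2$ over periodic $r$ vanishing at $z$. If $\gamma\le|\varepsilon|/4$, Eq. (4) implies that it is attained by a low-lying state. In that case

$$s\gamma\ge\langle r,(1-P_s)r\rangle\ge\sum_{n\in G}\nu(n)P_s(n,z)\,r(n)^2\ge\tfrac12e^{-N\omega(s)}.$$

In either case, functions vanishing on all translates of $z$ obey

$$\mathcal D(r)\ge\gamma\|r\|^2,\qquad\gamma\ge e^{-o(N)}.\tag{16}$$

For square-summable $r$ this follows by considering $(\sum_m|\tau^mr|^2)^{1/2}$. At fixed $N$ we take for $z$ any configuration with $M=0$, and $\gamma>0$ because $E_N$ is isolated and $\Psi_0>0$.

### C. Reduction to a single particle

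We now eliminate the internal coordinates, as in the potential theory of metastability [18]. Let $A_m$ be either $\tau^mz$ or $B_m^\delta$, and let $A=\bigcup_mA_m$. We use the subscripts $z$ and $B$ for the two choices.

Let $h_m(x)$ be the probability that the process started at $x$ first meets $A$ in $A_m$. The process is recurrent modulo translations, so $\sum_mh_m=1$ and $\|h_m\|\le1$. For $m\ne0$ define

$$J_A(m)=-\mathcal D(h_0,h_m)=\sum_{x\in A_m}\sum_{x'}w\,h_0(x')\ge0,$$

which is even in $m$. The $h_m$ are harmonic outside $A$. Hence every $f$ equal to $\alpha_m$ on $A_m$ satisfies

$$\mathcal D(f)\ge\mathcal D\Big(\sum_m\alpha_mh_m\Big)=\sum_{m\ge1}J_A(m)\,\|\tau^m\alpha-\alpha\|^2.\tag{17}$$

The same holds per cell for $\alpha_m=e^{iKm}$. Using $\sum e^{iKm}h_m$ as a trial state and letting $K\to0$ gives $J_N\le\sum m^2J_A(m)$. Conversely, normalize $\chi(z)=0$ and take $f=e^{iK\Xi}$, for which $\mathcal D(f)\le K^2J_N$. We obtain

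$$J_N=\sum_{m\ge1}m^2J_z(m)\le\sum_{m\ge1}m^2J_B(m).\tag{18}$$

At large $N$ these hoppings have short range. By Eqs. (11) and (16), $\mathcal D(r)\ge cN\|1_\delta r\|^2$ whenever $r$ vanishes on $A$. Let $\Gamma(Y)$ equal $m$ for $|Y-m|\le1/4$ and be linear in between. Put $F=e^{\theta N|\Gamma|}-1$, truncated at an arbitrary height. Then $Fh_0$ vanishes on $A$, and $\nabla F$ vanishes on hops touching a well. Equation (7) gives

$$\mathcal D(Fh_0)\le C\theta^2N\|1_\delta(F+1)h_0\|^2\le C\theta^2\,[\mathcal D(Fh_0)+N].$$

So $\mathcal D(Fh_0)\le N$ for small $\theta$. Keeping only the hops that touch $A_m$ and using the Cauchy-Schwarz inequality, we find

$$J_A(m)\le CNe^{-\theta N|m|}.\tag{19}$$

We need two more facts for $A_m=\tau^mz$. First, $d=h_0-1_{M=0}$ vanishes on $A$ and has $\mathcal D(d)\le2\mathcal D(M)$. Thus $\|d\|\to0$ by Eqs. (12) and (16). The bound $\gamma\|Fh_0\|^2\le N$ then gives $\|Md\|\to0$. Finally $\|\zeta d\|\to0$, because $\sum_m(\tau^md)^2\le2$ and $\zeta^2$ is uniformly integrable. Hence

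$$\big\|(1+|x_1|)(h_0-1_{M=0})\big\|\to0.\tag{20}$$

Second, let $f$ be symmetric with bounded norm, and put $\alpha_m=f(\tau^mz)$. Equation (16) gives

$$\gamma\|f-\alpha_M\|^2\le2\mathcal D(f)+2\mathcal D(M)\|\tau\alpha-\alpha\|^2,\qquad\|\alpha\|\le\|f\|+\|f-\alpha_M\|.$$

Let $\rho^{\rm int}$ be the law of $\zeta$ under $\nu$, which tends to $\phi^2$ as $N\to\infty$. We obtain

$$\|f-\alpha_M\|\to0,\qquad\big\|\bar\rho-|\alpha|^2*\rho^{\rm int}\big\|_1\to0,\tag{21}$$

provided that $N\to\infty$ with $\mathcal D(f)\le CJ_N$. Equation (21) also holds at fixed $N$ when $\mathcal D(f)\to0$. Indeed, summing along a path from $z$ to $\tau z$ bounds $\|\tau\alpha-\alpha\|^2$ by a multiple of $\mathcal D(f)$.

### D. Tunneling exponent

Let $Q$ be a probability law for the path $X_t$, $0\le t\le T$, of one particle, with marginals $Q_t$. Let $I(Q)$ be its relative entropy with respect to the free walk started from $Q_0$, which jumps to each neighbor at unit rate. We require $I(Q)<\infty$ and a finite first moment for $Q_0$. All $Q_t$ then have finite first moment and finite Shannon entropy $\mathcal H$. We define

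$$\mathcal A(Q)=I(Q)+\frac{\mathcal H(Q_T)-\mathcal H(Q_0)}2+\int_0^T\Big(|\varepsilon|-\frac g2\|Q_t\|_2^2\Big)dt,\tag{22}$$

$$S(g)=\inf\{\mathcal A(Q):\ T>0,\ m\ge1,\ Q_0=\phi^2,\ Q_T=\tau^m\phi^2\}.\tag{23}$$

*Positivity of the action.* Apply the Gibbs inequality $\mathbb E_QV-I(Q)\le\ln\mathbb E_{\rm free}e^V$ to

$$V=g\int_0^TQ_t(X_t)\,dt+\tfrac12\ln\frac{Q_T(X_T)}{Q_0(X_0)}.$$

The free expectation is a matrix element, between the unit vectors $\sqrt{Q_0}$ and $\sqrt{Q_T}$, of the imaginary-time propagator of $-\Delta-gQ_t$. Completing the square in Eq. (2) gives $-\Delta-gQ_t\ge\varepsilon-\frac g2\|Q_t\|_2^2$. It follows that $\mathcal A\ge0$.

*Stability of the endpoints.* Suppose that $Q_0$ and $Q_T$ are within $\ell^1$ distance $2\delta$ of $\phi^2$ and $\tau^m\phi^2$. The event $|X_0|,|X_T-m|\le\delta^{-1/4}$ has probability $p=1-O(\delta)$. Let $Q'$ and $Q''$ be $Q$ conditioned on this event and on its complement.

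The quantity $I(Q)-\mathcal H(Q_0)$ is the entropy relative to the walk started from counting measure. The remainder of $\mathcal A$ is concave in $Q$. Hence

$$\mathcal A(Q)\ge p\mathcal A(Q')+(1-p)\mathcal A(Q'')+p\ln p+(1-p)\ln(1-p).$$

The endpoints of $Q'$ are at squared distance $d_2^2\le s=O(\sqrt\delta)$ from the two solitons, and their entropies tend to $\mathcal H(\phi^2)$ as $\delta\to0$. We join them to the solitons by optimal couplings and free bridges of duration $s$. As in Eq. (15), each junction adds at most $\omega(s)$ to $I$, and it adds at most $s|\varepsilon|$ to the integral. Since $\mathcal A(Q'')\ge0$, we get

$$\mathcal A(Q)\ge S-o_\delta(1),\tag{24}$$

where $o_\delta(1)\to0$ as $\delta\to0$, uniformly in $T$ and $m\ge1$.

*Lower bound on $J_N$.* In the Feynman-Kac formula for $k_T$, the weight of $N$ free paths is

$$\exp\Big[N\int_0^T\Big(\frac g2\|\hat\rho(t)\|_2^2-|\varepsilon|\Big)dt+O(T)\Big].$$

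Fix $Q$ as in Eq. (23) and change the measure to $Q^{\otimes N}$. By the law of large numbers, the paths start in $G$ and end in $\tau^mG$ with probability tending to one. In the same sense, their weight divided by the likelihood ratio is $e^{-N\mathcal A(Q)+o(N)}$.

For some $n\in G$, therefore, $\sum_{n'\in\tau^mG}k_T(n,n')\ge e^{-N\mathcal A(Q)-o(N)}$. We attach both ends to $z$ and $\tau^mz$ by Eq. (15). With $T'=T+2s_N$, the variance of the martingale $\Xi$ gives

$$2T'J_N\ge\nu(z)\,k_{T'}(z,\tau^mz)\ge e^{-N\mathcal A(Q)-o(N)}.\tag{25}$$

*Upper bound on $J_N$.* For fixed $t>0$ and $m\ge1$, consider the stationary transition probability

$$\Pi_t=\sum_{x\in B_0^{2\delta}}\ \sum_{x'\in B_m^{2\delta}}\Psi_0(x)\,e^{-t(H-E_N)}(x,x')\,\Psi_0(x').$$

By Eq. (13), for large $\Lambda$ we may impose $\sum|x_k-M|\le\Lambda N$ at both ends, with an error below $e^{-N(S+1)}$. Such a configuration occupies $O(\sqrt N)$ sites, so it has $e^{N\mathcal H(\hat\rho)-o(N)}$ labelings. Since $\nu(n)\le1$, this gives $\Psi_0\le e^{-N\mathcal H(\hat\rho)/2+o(N)}$.

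We write the sum over $x$ as an average over independent starting points of law $p_i\propto(1+i^2)^{-1}$, with the compensating factor $\exp(-N\sum_i\hat\rho_i\ln p_i)$. The theorems of Sanov and Varadhan [19] state the following. If a functional $V$ of the empirical path law is bounded and continuous on a closed set, the mean of $e^{NV}$ restricted to that set grows at a rate at most $\sup(V-\text{relative entropy})$.

Our constraints define a closed set. On it the endpoint terms are bounded and continuous because the first moments are bounded, and so is $\int\|Q_{t'}\|_2^2\,dt'$. The terms containing $p_i$ cancel, and what remains is $-\mathcal A$. By Eq. (24),

$$\limsup_{N\to\infty}N^{-1}\ln\Pi_t\le-S+o_\delta(1).\tag{26}$$

Now $J_B(m)\le CN\sum_{x\in B_0^{2\delta}}\nu(x)h_m(x)$. By Eq. (9), paths that avoid all wells up to time $T$ have total weight at most $e^{-cNT}$, which is negligible for a large fixed $T$. A path that reaches $B_m^\delta$ earlier stays at rest for a further time $t_0$ with probability at least $e^{-CNt_0}$. These paths have weight at most $e^{CNt_0}\sum_{j=1}^{\lceil T/t_0\rceil}\Pi_{jt_0}$.

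Since $t_0$ is arbitrary, $J_B(m)$ also obeys the bound (26). By Eq. (19), only finitely many $m$ matter in Eq. (18). Letting $\delta\to0$ and recalling Eq. (25), we arrive at

$$\boxed{\ \lim_{N\to\infty}\frac1N\ln J_N=-S(g).\ }\tag{27}$$

By Eq. (12), $S(g)>0$, however weak the coupling.

*Explicit bounds.* Let the particle start from $\phi^2$ and jump exactly once to the right, at a time with distribution function $u(t)$. Then $I=2T+\int\dot u\ln\dot u\,dt$, and the integrand of Eq. (22) is at most $gu(1-u)$. The choice $\dot u=2+gu(1-u)$ gives the upper bound in Eq. (28) below. In particular, $S$ is finite.

For a lower bound, take $g>8$ and let $u_-<u_+$ be the roots of $gu(1-u)=2$. For any $Q$ in Eq. (23), put $u(t)=Q(X_t\ge1)$. Since $\varepsilon\le2-g/2$, the integrand of Eq. (22) is at least $gu(1-u)-2$. The integrand is negative at both ends, so $u(0)<u_-$ and $u(T)>u_+$.

Restrict $Q$ to a time interval in which $u$ passes from $u_-$ to $u_+$ and stays between them. This does not increase the action, because $I$ is superadditive in time and $\mathcal A\ge0$. The exponential martingale for jumps across the bond $(0,1)$ gives, for any bounded $p(t)\ge0$,

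$$I\ge\int\big[p\,\dot u-(e^p-1)(1-u)\big]dt.$$

We choose $(e^p-1)(1-u)=gu(1-u)-2$. The time-reversed law obeys the same bound with $u\to1-u$. The first two terms of Eq. (22) are the average of $I$ for the two laws. Therefore

$$\int_{u_-}^{u_+}\ln\Big(1+gu-\frac2{1-u}\Big)du\ \le\ S\ \le\ 1+\int_0^1\ln[2+gu(1-u)]\,du.\tag{28}$$

Both sides equal $\ln g-1+O(g^{-1}\ln g)$ at large $g$. This agrees with the perturbative result $J_N\simeq N/[(N-1)!\,|U|^{N-1}]$ of Ref. [8], in which the limits are taken in the opposite order.

### E. Comparing the exact density with the DNLSE

We now restore the trap. The ground state $f\Psi_0$ minimizes $\mathcal D(f)+N\kappa\|(x_1-a)f\|^2$. Its behavior is governed by

$$y=\frac{J_N}{N\kappa}.$$

Let $N\to\infty$ and $\kappa\to0$ in any way, and put $\sigma_0^2=\sum_ii^2\phi_i^2$.

*Pinned soliton, $y\to0$.* We use the trial function $h_0$ of Eq. (20), for which $\mathcal D(h_0)\le2J_N$ by Eqs. (17) and (18). It gives

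$$\frac{\mathcal D(f)}{N\kappa}+\sigma^2\le\sigma_0^2+a^2+o(1).$$

Thus $\mathcal D(f)=o(N)$, and Eq. (9) implies $\|\bar\rho-p*\phi^2\|_1\to0$, where $p$ is the law of $M$. The bound on $\sigma^2$ makes $p$ tight. By Fatou's lemma, any limit satisfies $\sum_mp_m(m-a)^2\le a^2$. Using reflection symmetry when $a=1/2$, we conclude that, in $\ell^1$,

$$\bar\rho\to\rho^{\rm MF}=\begin{cases}\phi^2,&a<1/2,\\ \frac12(\phi^2+\tau\phi^2),&a=1/2,\end{cases}\qquad\sigma^2\to\sigma_0^2+a^2.\tag{29}$$

*Crossover, $y\to y_*\in(0,\infty)$.* Along a subsequence, $J_z(m)/J_N\to j_m$. By Eqs. (18), (19) and (27), only finitely many $j_m$ are nonzero and $\sum m^2j_m=1$. The trial function $h_0$ shows that $\sigma^2$ and $\mathcal D(f)/J_N$ are bounded. So Eq. (21) applies, and $\alpha$ converges in $\ell^2$ along a further subsequence.

Equation (17) and Fatou's lemma bound the energy from below. Finite combinations of the $h_m$, with Eq. (20), bound it from above. The limit $\alpha$ therefore minimizes

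$$y_*\sum_{m\ge1}j_m\|\tau^m\alpha-\alpha\|^2+\sum_m(m-a)^2\alpha_m^2.$$

Its eigenvalue equation excludes finite support. The limiting density $\alpha^2*\phi^2$ then has a larger second moment than $\rho^{\rm MF}$, and Eq. (29) fails.

*Depinned soliton, $y\to\infty$.* The following argument also covers $\kappa\to0$ at fixed $N$, for any $g>0$. Put $\ell=y^{1/4}$ and $\Phi_\ell(m)=\ell^{-1/2}\Phi((m-a)/\ell)$. We identify a smooth envelope $\Phi(\xi)$ with the function $\Phi_\ell(M)$, which defines strong and weak convergence to $L^2(\mathbb R)$. For fixed $\beta>0$ we compare the forms

$$\mathcal F_\beta(f)=\frac{\ell^2}{J_N}\mathcal D(f)+\frac\beta{\ell^2}\|(x_1-a)f\|^2,\qquad\mathcal F^\infty_\beta(\Phi)=\int\big(|\Phi'|^2+\beta\xi^2|\Phi|^2\big)d\xi.\tag{30}$$

For $\Phi\in C_c^\infty$, take $f=\Phi_\ell(\Xi)$. Summing over cells gives

$$\mathcal D(f)\le J_N\sup_s\sum_m|\Phi_\ell'(s+m)|^2=J_N\ell^{-2}\big[\|\Phi'\|^2+o(1)\big].$$

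The norms of $\zeta$ and $\chi$ are bounded, the latter because $\gamma\|\chi\|^2\le\mathcal D(M)$. Hence $\|f-\Phi_\ell(M)\|=O(1/\ell)$ and $\|(x_1-\Xi)f\|=O(1)$. So $f\to\Phi$ strongly, and $\limsup\mathcal F_\beta(f)\le\mathcal F^\infty_\beta(\Phi)$.

Conversely, let symmetric functions $f$ converge weakly to $\Phi$, with $\mathcal F_\beta(f)$ bounded. Equation (21) applies. Summation by parts against a test function gives $\liminf\ell^2m^{-2}\|\tau^m\alpha-\alpha\|^2\ge\|\Phi'\|^2$ for each $m$. The weights $m^2J_z(m)/J_N$ sum to one and are tight, by Eqs. (18), (19) and (27). Also $(x_1-a)f/\ell\to\xi\Phi$ weakly. Equation (17) then gives $\liminf\mathcal F_\beta(f)\ge\mathcal F^\infty_\beta(\Phi)$. These two properties constitute Mosco convergence of the forms.

The ground states have $\mathcal F_1\le1+o(1)$, and it remains to show that they are compact. Along a subsequence, Eq. (17) gives $\|\tau^m\alpha-\alpha\|=O(1/\ell)$ for some fixed $m$. Hence $\max\alpha\to0$ and $\max\bar\rho\to0$. We must exclude a modulation of period $m$, that is, show that $\|\tau\alpha-\alpha\|\to0$. At fixed $N$ this was shown below Eq. (21).

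For $N\to\infty$ we use a correlation inequality of Griffiths type [20]. Take a half-integer $b\ge a$ and write $x_k=b-\varsigma_kr_k$, with $r_k>0$ and $\varsigma_k=\pm1$. Expand the wave function in products of the $\varsigma_k$. Hops across $b$ are diagonal in this basis. The other hops, the interaction $-\frac12|U|\delta_{r_k,r_l}(1+\varsigma_k\varsigma_l)$ and the trap term $-2\kappa(b-a)r_k\varsigma_k$ have nonpositive off-diagonal elements.

The ground state thus has nonnegative coefficients, and

$$\bar\rho_{b-1/2}-\bar\rho_{b+1/2}=\langle\varsigma_1\delta_{r_1,1/2}\rangle\ge0.$$

Together with the mirror inequality, this shows that $\bar\rho$ is unimodal. So $\|\tau\bar\rho-\bar\rho\|_1=2\max\bar\rho\to0$. The Fourier transform of $\phi^2$ is $\tilde\phi*\tilde\phi>0$, so by Wiener's lemma convolution with $\phi^2$ is invertible on $\ell^1$. Equation (21) and $\alpha\ge0$ now give $\|\tau\alpha-\alpha\|^2\le\|\tau\alpha^2-\alpha^2\|_1\to0$.

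In both cases $\|\tau^j\alpha-\alpha\|=O(|j|/\ell)+o(1)$ uniformly in $j$, and $\alpha^2$ is tight on the scale $\ell$. The Kolmogorov-Riesz criterion gives a strong limit, which is nonnegative and has $\mathcal F_1^\infty\le1$. It must be $\pi^{-1/4}e^{-\xi^2/2}$. The two terms of $\mathcal F_1$ converge separately, since each obeys the lower bound and their sum converges. Thus

$$\sigma^2=\frac{1+o(1)}2\sqrt{\frac{J_N}{N\kappa}},\qquad\sum_i\Big|\bar\rho_i-\frac{e^{-(i-a)^2/2\sigma^2}}{\sqrt{2\pi\sigma^2}}\Big|\to0.\tag{31}$$

The three cases exhaust all subsequences. At regular $g$, for $N\to\infty$ and $\kappa\to0$, we have proved

$$\boxed{\ \|\bar\rho-\rho^{\rm MF}\|_1\to0\quad\Longleftrightarrow\quad\frac{J_N}{N\kappa}\to0.\ }\tag{32}$$

For instance, let $\kappa=e^{-N\lambda}$ with $\lambda>0$. The MF profile is asymptotically exact if $\lambda<S$. If $\lambda>S$, the cloud is Gaussian with $\sigma^2=e^{N(\lambda-S)/2+o(N)}$.

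### F. Dynamical properties

Finally, we consider the quench of Ref. [2]. The system starts in the ground state, and the trap constant is suddenly changed from $\kappa$ to $\beta\kappa$. We take $y\to\infty$, either at fixed $N$ or together with $N\to\infty$.

Mosco convergence of nonnegative forms on converging Hilbert spaces implies strong convergence of any continuous function of the associated operators that vanishes at infinity [21]. By unitarity this extends to the evolution operators. Equation (30) therefore shows that the evolved state converges in norm to the solution of

$$i\,\partial_{t'}\Phi=(-\partial_\xi^2+\beta\xi^2)\Phi,\qquad t'=J_Nt/\ell^2,$$

with Gaussian initial data. At each fixed $t'$, the density approaches in $\ell^1$ the Gaussian of variance

$$\frac12\sqrt{\frac{J_N}{N\kappa}}\Big(\cos^2\Omega t+\frac1\beta\sin^2\Omega t\Big),\qquad\Omega=2\sqrt{N\beta\kappa J_N}.\tag{33}$$

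The breathing period is $\pi/\Omega$. It exceeds that of noninteracting atoms by the factor $(NJ_N)^{-1/2}$. This factor is larger than one for every $N\ge2$ and grows as $e^{NS/2+o(N)}$.

## IV. CONCLUSIONS

We have obtained the exact exponential growth rate of the mass of a quantum lattice soliton, Eq. (27), and a necessary and sufficient condition, Eq. (32), for the self-localized DNLSE profile to be the true density.

The center-of-mass picture proposed in Ref. [2] is confirmed in a precise form. At every finite $N$ the width diverges as $\kappa^{-1/4}$, so the average profile is never shape invariant. The prefactor, however, is exponentially small in $N$, whereas the rough estimate in Ref. [2] is a power of $N$. Without a lattice $J_N=1/N$, and the center of mass delocalizes at $\kappa\sim N^{-2}$. On the lattice any trap that vanishes as a power of $N$ still pins the soliton. When the trap is centered on a bond, the pinned density is the average of two on-site solitons.

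Our statements are asymptotic and concern the infinite, strictly one-dimensional chain. They give no error bars at a prescribed $N$, and we have not determined how $S(g)$ behaves as $g\to0$. The sharp large-$N$ results exclude couplings at which the MF energy has a kink. We know of no such coupling, and the bound (12) and the fixed-$N$ results hold there as well.
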